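\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Presentations of the boundary $W_3$ minimal models]
{Presentations of the boundary $W_3$ minimal models and the
$A_2$ Andrews--Gordon identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
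We prove that the minimal model $W_3(3,m+3)$ is classically free for
every $m\geq 4$ prime to $3$. Its associated graded algebra is presented
by the coefficients of two explicit fields. We also construct a basis of
this vertex algebra defined by difference conditions. These results are
the rank two counterparts of the presentation and the basis of the
vacuum principal subspaces for $A_1^{(1)}$, with the Andrews--Gordon
products replaced by those of Andrews, Schilling and Warnaar.
\end{abstract}

\maketitle

\section{Introduction}

One commutative algebra accounts for much of the representation theory
behind the Rogers--Ramanujan and Andrews--Gordon identities. It is the
quotient of $\C[x_0,x_1,\dots]$ by the coefficients of $x(z)^{k+1}$,
where $x(z)=\sum_i x_iz^i$. This algebra is the principal subspace of
the level $k$ vacuum module for $\widehat{\mathfrak{sl}(2)}$, as stated
by Feigin and Stoyanovsky \cite{FS}. The presentation underlies the
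exact sequences of \cite{CLM}, and Calinescu, Lepowsky and Milas gave an
a priori proof of it in \cite{CalLM}. The same algebra is the coordinate
ring of the arc space of a fat point (cf. \cite{BMS}). By the work of
Feigin and Frenkel \cite{FF}, it is also the associated graded algebra
of the Virasoro minimal model $\mathrm{Vir}(2,2k+3)$. In this last role
its graded dimension is a modular product.

The products have analogues in every rank, namely the vacuum characters
of the boundary minimal models $W_n(n,n+m)$, with $m$ prime to $n$. For
$n=3$, Andrews, Schilling and Warnaar \cite{ASW} found corresponding
$q$-series identities, and Warnaar \cite{Wa} put them in manifestly
positive form. It is natural to ask for the presentation that lies
behind them. A vertex algebra is called \emph{classically free} if all
the relations of its associated graded algebra follow by differentiation
from those of its $C_2$-algebra. So the question is whether
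$W_n(n,n+m)$ is classically free. A positive answer is suggested by
computations of indices of Argyres--Douglas theories (cf.
\cite{ABBST}). The property is restrictive: van Ekeren and Heluani
\cite{EH} showed that $\mathrm{Vir}(p,p')$, $p<p'$, has it only when
$p=2$ (see also \cite{AEH}). Recently Arakawa and Dai \cite{AD} proved
it for $\mathfrak{sl}(2)$ at the boundary admissible levels; related
results are in \cite{Ka} and \cite{LM}. We know of no earlier proof for
an infinite family of boundary minimal models other than the Virasoro
ones.

Here we settle the case $n=3$ for all $m$. The field $x(z)^{k+1}$ is
replaced by the coefficients of $t^{m+1}$ and $t^{m+2}$ in
$$
\bigl(1-3T(z)t^2+W(z)t^3\bigr)^{m/3},
$$
and we prove that the resulting relations are complete. At the same time
we obtain a basis of $W_3(3,m+3)$ and the character of its Li
filtration.

The proof has three parts. First, an action of $\mathfrak{sl}(2)$ on the
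$C_2$-algebra shows that the relations have all the monomials $T^aW^b$
with $a+3b\geq m$ among their leading terms. Second, these monomials
yield a spanning set, by the functional method of \cite{FS} in the
two-color form of \cite{FJMMT}. This set is counted by a multiple sum,
which for $m=4$ appears in the work of Feigin, Foda and Welsh
\cite{FFW}. Third, we evaluate the sum. It is built from four steps of
ordinary Bailey type for each increase of $m$ by $3$, and we exhibit a
kernel that turns these four steps into one step of the $A_2$ Bailey
chain of \cite{ASW}.

Our proof uses the character of the vertex algebra and identities from
\cite{ASW}, so it is not a priori in the sense of \cite{CalLM}. We do
not settle the case in which both $n$ and $m$ exceed $3$.

Section 2 fixes notation and lists the results that we quote. The main
theorem is stated in two forms in Section 3 and proved in Section 4. In
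Section 5 we restate it in terms of ideals and arc spaces.

\section{The setting}

Fix an integer $m\geq 4$ not divisible by $3$, and write
$$
m=3k+1+\epsilon,\qquad \epsilon\in\{0,1\},\qquad u=m+3 .
$$
We set $(x)_n=(1-x)(1-xq)\cdots(1-xq^{n-1})$, with $1/(q)_n=0$ for
$n<0$, and $n_+=\max(n,0)$.

Let $\g=\mathfrak{sl}(3)$ and $\ell=-3+3/u$. Let $\cW$ be the universal
principal $W$-algebra of $\g$ at level $\ell$, let $\cN$ be its maximal
graded ideal, and put
$$
\cV=\cW/\cN=W_3(3,m+3).
$$
The central charge $2-8m^2/u$ is at most $-114/7$. In particular it is
neither $0$ nor $-22/5$, and $\cW$ is Zamolodchikov's algebra \cite{Z}.
It is freely generated by the conformal vector $T$ and a primary vector
$W$ of weight $3$. We write $a_{(n)}$ for the modes of a vector $a$ and
$\partial$ for the translation operator. After rescaling $W$, the
operator products of \cite{Z} give
\begin{equation}\label{ope}
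\begin{aligned}
W_{(0)}T&=2\partial W, & W_{(0)}W&\in\partial\cW,\\
W_{(1)}T&=3W, & W_{(1)}W&\in 18\,T_{(-1)}T+\partial\cW .
\end{aligned}
\end{equation}

For a vertex algebra $V$, let $F^pV$ be the span of the vectors
$$
a^1_{(-1-n_1)}\cdots a^r_{(-1-n_r)}\vac,\qquad n_i\geq 0,\quad
n_1+\cdots+n_r\geq p .
$$
By Li \cite{Li}, $\gr V=\bigoplus_pF^pV/F^{p+1}V$ is a commutative
differential algebra, generated as such by the $C_2$-algebra
$R_V=V/F^1V$. The latter is a Poisson algebra with product $a_{(-1)}b$
and bracket $a_{(0)}b$. We have $R_\cW=\C[T,W]$ and
$$
\gr\cW=P:=\C[T_0,T_1,\dots,W_0,W_1,\dots],
$$
where $T_i$ and $W_i$ are the symbols of $T_{(-1-i)}\vac$ and
$W_{(-1-i)}\vac$. They have weights $i+2$ and $i+3$. Put
$$
T(z)=\sum_{i\geq0}T_iz^i,\qquad W(z)=\sum_{i\geq0}W_iz^i .
$$
The quotient map $\cW\to\cV$ induces a surjection of differential
algebras
\begin{equation}\label{fmap}
f:P\longrightarrow\gr\cV .
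\end{equation}
Let $J\subset\C[T,W]$ be the image of $\cN$, so that
$R_\cV=\C[T,W]/J$. For $g\in J$, all coefficients of $g(T(z),W(z))$ lie
in $\Ker f$. By definition, $\cV$ is classically free if these
coefficients generate $\Ker f$.

We shall use the following known facts. Let $V^\ell(\g)$ be the universal
affine vertex algebra and $N^\ell$ its maximal ideal. We identify $\g$
with $\g^*$, and we let $\mathcal S\subset\g$ be the Kostant slice, which
consists of regular elements.

\begin{theorem}\label{known}
{\rm (a)} {\rm(\cite{FKW}, \cite{A1}, \cite{KW2})} The algebra $\cV$ is
the Drinfeld--Sokolov reduction of $V^\ell(\g)/N^\ell$, and its graded
dimension is
\begin{equation}\label{chi}
\chi_m=\frac{1}{(q)_\infty^2}\prod_{j\geq0}
(1-q^{uj+1})^2(1-q^{uj+2})(1-q^{uj+u-2})(1-q^{uj+u-1})^2(1-q^{uj+u})^2 .
\end{equation}

{\rm (b)} {\rm(\cite{KW1})} The ideal $N^\ell$ is generated by a singular
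vector of conformal weight $u$, which generates a copy of the adjoint
representation of $\g$.

{\rm (c)} {\rm(\cite{A2}, \cite{A3})} We have
$R_\cW=\C[\mathcal S]\simeq\C[\g]^\g$, with weight corresponding to the
degree of an invariant. The ideal $J$ is the restriction to $\mathcal S$
of the image of $N^\ell$ in $R_{V^\ell(\g)}=\C[\g]$. The algebra $R_\cV$
is finite-dimensional. $\Box$
\end{theorem}

\begin{theorem}[{\cite[Section 5]{ASW}}]\label{asw}
Let $K=k+\epsilon$. Then
\begin{equation}\label{aswsum}
\sum\frac{q^{\,2\epsilon a_Kb_K+\sum_{i=1}^K(a_i^2-a_ib_i+b_i^2+a_i+b_i)}}
{(q)_{a_K+b_K+1}\prod_{i=1}^K(q)_{a_i-a_{i+1}}(q)_{b_i-b_{i+1}}}
=\frac{\chi_m}{(q)_\infty},
\end{equation}
where the sum is over $a_1\geq\cdots\geq a_K\geq a_{K+1}=0$ and
$b_1\geq\cdots\geq b_K\geq b_{K+1}=0$. $\Box$
\end{theorem}

Now define polynomials $R_j\in\C[T,W]$, of weight $j$, by
\begin{equation}\label{Rj}
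(1-3Tt^2+Wt^3)^{m/3}=\sum_{j\geq0}R_j\,t^j .
\end{equation}
Let $I\subset P$ be the ideal generated by the coefficients of
$$
R_{m+1}(T(z),W(z))\qquad\text{and}\qquad R_{m+2}(T(z),W(z)).
$$
Let $\bar I\subset P$ be the ideal generated by the coefficients of the
series $T(z)^aW(z)^b$ with $a+3b\geq m$.

\begin{remark}
Up to nonzero scalars, $R_{m+1}$ and $R_{m+2}$ are $TW$ and $W^2+6T^3$
for $m=4$. They are $W^2+3T^3$ and $T^2W$ for $m=5$. In rank one, the
first coefficient of $(1+Tt^2)^{m/2}$ beyond degree $m=2k+1$ is a
multiple of $T^{k+1}$. This is the relation treated in \cite{CalLM}.
\end{remark}

\section{Formulations of the main result}

\begin{theorem}\label{th1}
We have $J=(R_{m+1},R_{m+2})$ and
$$
\Ker f=I .
$$
In particular, $W_3(3,m+3)$ is classically free.
\end{theorem}

We shall prove this together with a more explicit statement. For
$d\geq1$ and $s\geq0$ define operators $T^d(s)$ and $W^d(s)$ on $\cV$ by
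$$
\Bigl(\sum_{i\geq0}T_{(-1-i)}z^i\Bigr)^d=\sum_{s\geq0}T^d(s)z^s,\qquad
\Bigl(\sum_{i\geq0}W_{(-1-i)}z^i\Bigr)^d=\sum_{s\geq0}W^d(s)z^s .
$$
The same symbols will denote the coefficients of $z^s$ in $T(z)^d$ and
$W(z)^d$, which are elements of $P$.

\begin{definition}
A product
\begin{equation}\label{mono}
T^{\lambda_1}(s_1)\cdots T^{\lambda_r}(s_r)\,
W^{\nu_1}(t_1)\cdots W^{\nu_{r'}}(t_{r'})
\end{equation}
is \emph{admissible} if $m-1\geq\lambda_1\geq\cdots\geq\lambda_r\geq1$,
$k\geq\nu_1\geq\cdots\geq\nu_{r'}\geq1$, and
\begin{align*}
s_i&\geq 2\sum_{l>i}\lambda_l+\sum_j(\lambda_i+3\nu_j-m+1)_+, &
s_i&\geq s_{i+1}+2\lambda_i\ \text{ if }\lambda_i=\lambda_{i+1},\\
t_j&\geq 2\sum_{l>j}\nu_l, &
t_j&\geq t_{j+1}+2\nu_j\ \text{ if }\nu_j=\nu_{j+1}.
\end{align*}
The empty product is admissible.
\end{definition}

Let $M$ and $N$ be the partitions conjugate to $\lambda$ and $\nu$. Then
$2\sum_{i<l}\lambda_l=\sum_dM_d(M_d-1)$, and likewise for $\nu$. Also
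$$
\sum_{i,j}(\lambda_i+3\nu_j-m+1)_+=\sum_j\sum_{d\geq m-3\nu_j}M_d
=\sigma(M,N),
$$
where
$$
\sigma(M,N)=\sum_{j=1}^kN_j\,(M_{m-3j}+M_{m-3j+1}+M_{m-3j+2}).
$$
Hence the sum of $x^{|\lambda|}y^{|\nu|}q^{\sum s_i+\sum t_j}$ over the
admissible products is
\begin{equation}\label{U}
U(x,y)=\sum
\frac{x^{\sum M_d}\,y^{\sum N_j}\,
q^{\sum M_d(M_d-1)+\sum N_j(N_j-1)+\sigma(M,N)}}
{\prod_{d=1}^{m-1}(q)_{M_d-M_{d+1}}\prod_{j=1}^{k}(q)_{N_j-N_{j+1}}},
\end{equation}
where $M_1\geq\cdots\geq M_{m-1}\geq M_m=0$ and
$N_1\geq\cdots\geq N_k\geq N_{k+1}=0$. Counted by weight, the admissible
products have generating function $U(q^2,q^3)$.

\begin{theorem}\label{th2}
The admissible products form a basis of $P/I$. Applied to $\vac$, the
corresponding operators give a basis of $\cV$. If a subscript $n$
denotes the subspace of weight $n$, then
\begin{equation}\label{lichar}
\sum_{n,p}\dim\bigl(F^p\cV/F^{p+1}\cV\bigr)_n\,z^{n-p}q^p=U(z^2,z^3).
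\end{equation}
\end{theorem}

\section{Proof of the main result}

We first determine $J$. Consider the following operators on $\C[T,W]$:
$$
E=2T\partial_T+3W\partial_W,\qquad
\xi=W\partial_T+6T^2\partial_W,\qquad
D=\partial_T^2-9T\partial_W^2 .
$$
Thus $E$ is the weight operator, and $\xi$ raises weights by $1$. Direct
computation gives
\begin{align}
\xi^2-TE(E+1)&=(W^2-4T^3)\,D, \label{op1}\\
[D,\xi]&=3(E+4)\,\partial_W . \label{op2}
\end{align}

\begin{lemma}\label{stable}
We have $\xi J\subset J$.
\end{lemma}

\noindent{\it Proof:}
By (\ref{ope}), the Poisson bracket of $R_\cW$ vanishes on the
generators. So $W_{(0)}a\in F^1\cW$ for all $a\in\cW$. Recall that
$F^1\cW$ is spanned by the vectors $a_{(-2)}b$, and that $c_{(-1)}b$ and
$c_{(0)}b$ lie in $F^1\cW$ whenever $c$ does. We have
$$
[W_{(1)},a_{(n)}]=(W_{(0)}a)_{(n+1)}+(W_{(1)}a)_{(n)} .
$$
The case $n=-2$ shows that $W_{(1)}$ preserves $F^1\cW$. The case $n=-1$
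shows that it induces a derivation of $R_\cW$. By (\ref{ope}) this
derivation is $3\xi$. Since $W_{(1)}$ preserves $\cN$, the lemma follows.
$\Box$

\begin{lemma}\label{J}
We have $J=(R_{m+1},R_{m+2})$. Moreover $DR_{m+1}=0$ and
$\xi R_{m+1}=-(m+2)R_{m+2}$.
\end{lemma}

\noindent{\it Proof:}
By Theorem \ref{known}(b), the image of $N^\ell$ in $\C[\g]$ is the ideal
generated by the components of an equivariant polynomial map $\g\to\g$
of degree $u$. By Kostant's theorem \cite{Ko}, such a map has the form
$$
X\longmapsto A(X)\,X+B(X)\,\bigl(X^2-\tfrac13\operatorname{tr}X^2\bigr),
$$
with invariants $A$ and $B$ of degrees $m+2$ and $m+1$. At every point of
$\mathcal S$ the matrices $X$ and $X^2-\frac13\operatorname{tr}X^2$ are
linearly independent. Therefore the $2\times8$ matrix of their
components has a right inverse over $\C[\mathcal S]$. Theorem
\ref{known}(c) now gives $J=(A,B)$.

The algebra $\C[T,W]$ has no element of weight $1$, so Lemma
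\ref{stable} gives
$$
\xi B\in\C A,\qquad \xi A\in\C\,TB .
$$
Restrict to the cusp $W^2=4T^3$, parametrized by $T=s^2$, $W=-2s^3$.
There $\xi$ acts as $-s^2\partial_s$, and an element of weight $j$
restricts to a multiple of $s^j$. Suppose that $B$ vanishes on the cusp.
Then so does $\xi A$, and hence so does $A$. This contradicts
$\dim R_\cV<\infty$.

Thus $B$ restricts to a nonzero multiple of $s^{m+1}$. It follows that
$\xi B\neq0$, so that $J=(B,\xi B)$ and $\xi^2B\in\C\,TB$. Restriction to
the cusp determines the scalar: $\xi^2B=(m+1)(m+2)TB$. By (\ref{op1}),
$DB=0$.

For a polynomial $\sum c_{a,b}T^aW^b$ of weight $m+1$, the equation $D=0$
reads
\begin{equation}\label{rec}
a(a-1)\,c_{a,b}=9(b+1)(b+2)\,c_{a-3,b+2}.
\end{equation}
Since $2a+3b=m+1$ and $3\nmid m$, the exponents $a$ lie in a single
residue class modulo $3$, which is not the class of $2$. So the solutions
of (\ref{rec}) form a line. With $\alpha=m/3$, the coefficients of
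$R_{m+1}$ are
$$
c_{a,b}=(-3)^a\,\frac{\alpha(\alpha-1)\cdots(\alpha-a-b+1)}{a!\,b!}\neq0 .
$$
They satisfy (\ref{rec}), because $\alpha-a-b+1=(2-a)/3$. Hence $B$ is a
nonzero multiple of $R_{m+1}$.

Finally, $e=1-3Tt^2+Wt^3$ satisfies
$\xi e=-(1-2Tt^2)\partial_te-6Tte$. Therefore
$$
\xi R_j=-(j+1)R_{j+1}+2(j-1-m)TR_{j-1}.
$$
The case $j=m+1$ completes the proof. $\Box$

\vspace{1em}

In particular $I\subset\Ker f$, and $I$ contains the coefficients of
$g(T(z),W(z))$ for every $g\in J$. We next find leading terms of elements
of $J$. The operator $G$ used for this is, up to normalization, the Dunkl
Laplacian of the rational Cherednik algebra of $S_3$ at the parameter
$m/3$ (cf. \cite{BEG}). We need none of that theory.

\begin{lemma}\label{lead}
If $a+3b\geq m$, then $T^aW^b$ is congruent modulo $J$ to a polynomial of
the same weight and of degree less than $b$ in $W$.
\end{lemma}

\noindent{\it Proof:}
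Set
$$
G=(E-m+1)\partial_T-TD
=T\partial_T^2+3W\partial_T\partial_W+9T^2\partial_W^2-(m-1)\partial_T .
$$
For all $g,h\in\C[T,W]$,
\begin{equation}\label{leib}
G(gh)=G(g)h+gG(h)+(\partial_Tg)\,Eh+3(\partial_Wg)\,\xi h .
\end{equation}
Write $B=R_{m+1}$. Since $DB=0$ and $\partial_TB$ has weight $m-1$, we
have $GB=0$. Next, $G\xi B=\partial_T\xi B-TD\xi B$. By (\ref{op2}),
$D\xi B=3(m+2)\partial_WB$. Using $\partial_T^2B=9T\partial_W^2B$, we get
$$
\partial_T\xi B=W\partial_T^2B+12T\partial_WB+6T^2\partial_T\partial_WB
=3T(E+4)\partial_WB=3(m+2)T\partial_WB .
$$
So $G\xi B=0$ too. The ideal $J=(B,\xi B)$ is stable under $E$ and $\xi$,
and hence by (\ref{leib}) it is stable under $G$.

Taking $g=T$ in (\ref{leib}) gives $[G,T]=E-m+1$. Thus multiplication by
$T$, the operator $E-m+1$ and the operator $-G$ form an
$\mathfrak{sl}(2)$-triple acting on the finite-dimensional space $R_\cV$.
None of the three raises the degree in $W$. Let $R^{\leq b}$ be the image
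in $R_\cV$ of the polynomials of degree at most $b$ in $W$, with
$R^{\leq-1}=0$. Then $R^{\leq b}/R^{\leq b-1}$ is a finite-dimensional
$\mathfrak{sl}(2)$-module.

In this module the class of $W^b$ is annihilated by $G$, and $E-m+1$
acts on it by $-(m-1-3b)$. So this class is zero if $3b>m-1$, and
otherwise it is annihilated by $T^{m-3b}$. Since $J$ is graded by weight,
the lemma follows. $\Box$

\begin{lemma}\label{span}
The admissible products span both $P/\bar I$ and $P/I$.
\end{lemma}

\noindent{\it Proof:}
We begin with $P/\bar I$. The algebra $P$ is graded by weight, by the
degree $a$ in the $T_i$ and by the degree $b$ in the $W_i$. Its
homogeneous components are finite-dimensional, and both $\bar I$ and the
admissible products are homogeneous. Suppose that $\theta$ is a nonzero
linear functional, supported on one component, that vanishes on $\bar I$
and on all admissible products. For partitions $\lambda$ of $a$ and $\nu$
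of $b$, consider the polynomial
$$
F_{\lambda,\nu}=\theta\Bigl(\prod_iT(x_i)^{\lambda_i}
\prod_jW(y_j)^{\nu_j}\Bigr).
$$
It is nonzero when all parts equal $1$. Among the pairs with
$F_{\lambda,\nu}\neq0$, choose one with $\lambda$ lexicographically
largest, and then with $\nu$ lexicographically largest. Since
$\theta(\bar I)=0$, we have $\lambda_1\leq m-1$ and $3\nu_1\leq m-1$, so
$\nu_1\leq k$. We claim that $F_{\lambda,\nu}$ is divisible by
$$
\Delta=\prod_{i<l}(x_i-x_l)^{2\lambda_l}\prod_{j<l}(y_j-y_l)^{2\nu_l}
\prod_{i,j}(x_i-y_j)^{(\lambda_i+3\nu_j-m+1)_+}.
$$

Fix $i<l$. In the definition of $F_{\lambda,\nu}$, replace
$T(x_l)^{\lambda_l}$ by $T(z_1)\cdots T(z_{\lambda_l})$, and call the
resulting polynomial $F'$. Setting $z_1=x_i$ produces the factor
$T(x_i)^{\lambda_i+1}$, and hence a partition lexicographically larger
than $\lambda$. So $F'$ vanishes at $z_1=x_i$. Differentiating this
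identity in $x_i$ shows that $\partial F'/\partial z_1$ also vanishes at
$z_1=x_i$. By symmetry, $F'$ is divisible by $\prod_h(z_h-x_i)^2$.
Setting all $z_h=x_l$ gives the factor $(x_i-x_l)^{2\lambda_l}$. The
factors $(y_j-y_l)^{2\nu_l}$ are obtained in the same way.

Now expand $T(x_i)^{\lambda_i}$ in powers of $x_i-y_j$. For
$h\leq\lambda_i$, the coefficient of $(x_i-y_j)^h$ is a multiple of
$T(y_j)^{\lambda_i-h}$. If $h\leq\lambda_i+3\nu_j-m$, its product with
$W(y_j)^{\nu_j}$ has all its coefficients in $\bar I$. This gives the
remaining factors and proves the claim.

The quotient $F_{\lambda,\nu}/\Delta$ is symmetric in the $x_i$ belonging
to equal parts of $\lambda$, and in the $y_j$ belonging to equal parts of
$\nu$. Order monomials lexicographically, with
$x_1>x_2>\cdots>y_1>y_2>\cdots$. The exponents of the leading monomial of
$F_{\lambda,\nu}/\Delta$ are weakly decreasing within each of these
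blocks. Multiplying by the leading monomial of $\Delta$, we see that the
leading monomial $\prod x_i^{s_i}\prod y_j^{t_j}$ of $F_{\lambda,\nu}$
satisfies the admissibility conditions. Its coefficient is the value of
$\theta$ on the admissible product (\ref{mono}), which is zero. This
contradiction proves the assertion for $P/\bar I$.

By Lemma \ref{lead}, each generator of $\bar I$ is congruent modulo $I$
to a polynomial of smaller degree in the $W_i$. So a homogeneous element
of $P$ of degree $b$ in the $W_i$ is congruent modulo $I$ to a
combination of admissible products plus terms of degree less than $b$.
Induction on $b$ gives the assertion for $P/I$. $\Box$

\vspace{1em}

It remains to count the admissible products. We shall repeatedly use the
following limiting case of the $q$-Chu--Vandermonde sum (see \cite{GR}):
\begin{equation}\label{bailey}
\sum_{i=0}^n\frac{x^iq^{i^2}}{(q)_{n-i}(q)_i(xq)_i}
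=\frac1{(q)_n(xq)_n}.
\end{equation}
The next lemma is the identity behind the $A_2$ Bailey lemma of
\cite{ASW}. We include a short proof.

\begin{lemma}\label{A2}
Let
$$
\Phi_{r,s}=\frac{(xyq)_{r+s}}{(q)_r(xq)_r(xyq)_r\,(q)_s(yq)_s(xyq)_s}.
$$
Then
$$
\sum_{r'=0}^r\sum_{s'=0}^s
\frac{x^{r'}y^{s'}q^{r'^2-r's'+s'^2}}{(q)_{r-r'}(q)_{s-s'}}\,
\Phi_{r',s'}=\Phi_{r,s}.
$$
\end{lemma}

\noindent{\it Proof:}
Put
$$
\phi_j(r,s)=\frac1{(q)_j(xyq)_j(q)_{r-j}(q)_{s-j}(xq)_r(yq)_s}.
$$
The two forms of the $q$-Chu--Vandermonde sum give
$$
\Phi_{r,s}=\sum_j(xy)^jq^{j^2}\phi_j(r,s)
=q^{rs}\sum_jq^{j^2-j(r+s)}\phi_j(r,s).
$$
Substitute the second expression for $\Phi_{r',s'}$. For fixed $j$ the
sums over $r'$ and $s'$ separate. By (\ref{bailey}) with $x$ replaced by
$xq^j$,
$$
\sum_{r'}\frac{x^{r'}q^{r'^2-jr'}}{(q)_{r-r'}(q)_{r'-j}(xq)_{r'}}
=\frac{x^j}{(q)_{r-j}(xq)_r},
$$
and similarly for $s'$. The result is the first expression for
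$\Phi_{r,s}$. $\Box$

\vspace{1em}

For integers $M\geq0$, $N\geq1$ and $a,b\geq N$, define
\begin{equation}\label{Psi}
\Psi(M,N;a,b)=\frac{(q)_{M+a+b-N}}
{(q)_M(q)_{M+a}(q)_{M+b}\,(q)_{a-N}(q)_{b-N}(q)_{a+b-N}},
\end{equation}
and let $\Psi=0$ if $a<N$ or $b<N$. We use two operators in the variables
$(M,N)$ and one in the variables $(a,b)$:
\begin{align*}
(\sB g)(M,N)&=\sum_{M'=0}^M\frac{q^{M'^2+M'N}}{(q)_{M-M'}}\,g(M',N),\\
(\sC g)(M,N)&=\sum_{N'\geq N}\frac{q^{N'^2}}{(q)_{N'-N}}\,g(M,N'),\\
(\sD g)(a,b)&=\sum_{a'=0}^a\sum_{b'=0}^b
\frac{q^{a'^2-a'b'+b'^2}}{(q)_{a-a'}(q)_{b-b'}}\,g(a',b').
\end{align*}
For fixed $N$ we also use
$$
(\sB_ag)(a)=\sum_{a'=N}^a\frac{q^{a'(a'-N)}}{(q)_{a-a'}}\,g(a'),
$$
and the same operator $\sB_b$ in the variable $b$. When these operators
are applied to $\Psi$, all sums are finite.

\begin{lemma}\label{kernel}
We have $\sB\Psi=\sB_a\Psi=\sB_b\Psi$ and
\begin{equation}\label{inter}
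\sD\Psi=\sC\,\sB^3\,\Psi .
\end{equation}
\end{lemma}

\noindent{\it Proof:}
Fix $N$ and put $e_r(n)=1/\bigl((q)_{n-r}(q)_{n+r+N}\bigr)$. The
terminating very-well-poised ${}_6\phi_5$ sum \cite[(II.21)]{GR}, with
parameters $q^N$, $q^{N-a}$, $q^{N-b}$ and $q^{-M}$, says that
\begin{equation}\label{triple}
\Psi=\sum_{r\geq0}(-1)^rq^{\binom r2+r(r+N)}(1-q^{N+2r})
\frac{(q)_{N+r-1}}{(q)_r}\;e_r(M)\,e_r(a-N)\,e_r(b-N).
\end{equation}
By (\ref{bailey}) with $x=q^{N+2r}$, each of $\sB$, $\sB_a$ and $\sB_b$
multiplies the $r$-th term of (\ref{triple}) by $q^{r(r+N)}$. This proves
the first assertion, and it also shows that
$\sB_a\sB_b\sB\Psi=\sB^3\Psi$.

Next we claim that
\begin{equation}\label{star}
\Psi(M,N;a,b)=\sum_{N'\geq N}\frac{q^{(a-N')(b-N')}}{(q)_{N'-N}}\,
(\sB\Psi)(M,N';a,b).
\end{equation}
By symmetry we may assume that $N\leq a\leq b$. Take $x=q^a$ and
$y=q^{b-a}$ in Lemma \ref{A2}. Then
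$$
\Phi_{M,a-N}=(q)_a(q)_b(q)_{b-a}\,\Psi(M,N;a,b),
$$
and for $r'=M'$, $s'=a-N'$ we have
$$
x^{r'}y^{s'}q^{r'^2-r's'+s'^2}=q^{M'^2+M'N'+(a-N')(b-N')}.
$$
So (\ref{star}) is a special case of Lemma \ref{A2}.

Apply $\sD$ to (\ref{star}), and use the identity
$$
a^2-ab+b^2+(a-N')(b-N')=N'^2+a(a-N')+b(b-N').
$$
This gives $\sD\Psi=\sC\,\sB_a\sB_b\sB\Psi$, which is (\ref{inter}).
$\Box$

\begin{proposition}\label{ident}
We have $U(q^2,q^3)=\chi_m$.
\end{proposition}

\noindent{\it Proof:}
The operator $\sD$ commutes with $\sB$ and $\sC$, since it acts in
different variables. So Lemma \ref{kernel} gives
\begin{equation}\label{iter}
\sB^\epsilon(\sC\sB^3)^k\,\Psi=\sD^k\,\sB_a^\epsilon\,\Psi .
\end{equation}
We set $N=1$, let $a,b\to\infty$, and then let $M\to\infty$. The limits
are taken coefficientwise in $\mathbb Z[[q]]$. They may be taken term by
term, because the quadratic exponents leave only finitely many terms
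below any given power of $q$.

Consider the left-hand side. As $a,b\to\infty$, the function $\Psi$ tends
to $(q)_\infty^{-4}/(q)_M$. There are $3k+\epsilon=m-1$ operators $\sB$.
Name their summation variables $M_{m-1},\dots,M_1$, in the order in which
they are applied. Name those of the operators $\sC$, in the same order,
$N_1+1,\dots,N_k+1$. The three operators $\sB$ that precede the $j$-th
$\sC$ have the variables $M_{m-3j+2}$, $M_{m-3j+1}$ and $M_{m-3j}$, and
they act with $N=N_j+1$. The additional $\sB$ for $\epsilon=1$ has the
variable $M_1$ and acts with $N=1$. So the total exponent of $q$ is
$$
k+\sum_d(M_d^2+M_d)+\sum_j(N_j^2+2N_j)+\sigma(M,N).
$$
The denominators are those of (\ref{U}), together with $(q)_{M-M_1}$.
Hence the left-hand side tends to
$$
q^k\,U(q^2,q^3)/(q)_\infty^5 .
$$

On the right-hand side, name the summation variables of the operators
$\sD$ as $(a_i+1,b_i+1)$, with $i=1$ outermost. The $i$-th one
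contributes the exponent $a_i^2-a_ib_i+b_i^2+a_i+b_i+1$. The two
outermost denominators each tend to $(q)_\infty$. Moreover
$$
\lim_{M\to\infty}\Psi(M,1;a+1,b+1)
=\frac{1}{(q)_\infty^2\,(q)_a(q)_b(q)_{a+b+1}} .
$$
Thus for $\epsilon=0$ the right-hand side tends to $q^k(q)_\infty^{-4}$
times the sum in (\ref{aswsum}). For $\epsilon=1$, the operator $\sB_a$
replaces $1/\bigl((q)_a(q)_b(q)_{a+b+1}\bigr)$ by
$$
\sum_{a'}\frac{q^{a'^2+a'}}{(q)_{a-a'}(q)_{a'}(q)_b(q)_{a'+b+1}}
=\sum_{a',b'}\frac{q^{a'^2+a'b'+b'^2+a'+b'}}
{(q)_{a-a'}(q)_{b-b'}(q)_{a'}(q)_{b'}(q)_{a'+b'+1}} .
$$
The equality here is (\ref{bailey}) with $x=q^{a'+1}$. So the same
conclusion holds, with $(a_{k+1},b_{k+1})=(a',b')$.

By Theorem \ref{asw}, the right-hand side of (\ref{iter}) tends in both
cases to $q^k\chi_m/(q)_\infty^5$. The proposition follows. $\Box$

\vspace{1em}

\noindent{\it Proof of Theorems \ref{th1} and \ref{th2}:}
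The description of $J$ is Lemma \ref{J}, and it implies that $f$ induces
a surjection $P/I\to\gr\cV$. Let $c_n$ be the number of admissible
products of weight $n$. By Lemma \ref{span},
$$
c_n\geq\dim(P/I)_n\geq\dim(\gr\cV)_n=\dim\cV_n .
$$
By Proposition \ref{ident} and Theorem \ref{known}(a), $c_n=\dim\cV_n$.
So both inequalities are equalities. This proves that $\Ker f=I$ and that
the admissible products form a basis of $P/I\simeq\gr\cV$.

The operator (\ref{mono}) sends $\vac$ into $F^p\cV$, where
$p=\sum s_i+\sum t_j$. The symbol of the resulting vector is the image
under $f$ of the polynomial (\ref{mono}). The Li filtration is finite on
each weight space, so these vectors form a basis of $\cV$. The weight of
such a vector is $2|\lambda|+3|\nu|+p$, which gives (\ref{lichar}).
$\Box$

\begin{remark}
By Lemma \ref{lead}, $\bar I$ is contained in the ideal of leading forms
of $I$ with respect to the degree in the $W_i$. Hence
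$\dim(P/\bar I)_n\geq\dim(P/I)_n=c_n$. So the admissible products are
also a basis of $P/\bar I$, the ideal of leading forms equals $\bar I$,
and $U(x,y)$ is the triply graded dimension of $P/\bar I$.
\end{remark}

\begin{remark}
Classical freeness depends only on the isomorphism class of a vertex
algebra. The level-rank isomorphism $W_n(n,n+3)\simeq W_3(3,n+3)$ (see
\cite{Lin}) therefore shows that $W_n(n,n+3)$ is classically free for
every $n\geq4$ prime to $3$.
\end{remark}

\section{Another reformulation}

In \cite{CalLM} the presentation of the vacuum principal subspaces is
restated as a property of an ideal of a vertex algebra. Theorem \ref{th1}
can be restated in the same spirit, and it also has a geometric form.

Let $X_m$ be the scheme of pairs of polynomials
$$
e=1-3Tt^2+Wt^3,\qquad v=1+v_1t+\cdots+v_mt^m
$$
such that $e^m=v^3$. This is the scheme that Fantechi, G\"ottsche and van
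Straten \cite{FGS} attach to the plane curve singularity $x^3=y^m$.
Choose vectors $r_1,r_2\in\cN$, of weights $m+1$ and $m+2$, whose images
in $R_\cW$ are $R_{m+1}$ and $R_{m+2}$.

\begin{theorem}\label{th3}
{\rm (a)} For every $p\geq0$, the space $\cN\cap F^p\cW$ is spanned by
the vectors
$$
a^1_{(-1-n_1)}\cdots a^l_{(-1-n_l)}\,\partial^jr_i,
$$
where $a^1,\dots,a^l\in\{T,W\}$, $i\in\{1,2\}$, $n_1,\dots,n_l,j\geq0$
and $n_1+\cdots+n_l+j\geq p$.

{\rm (b)} We have $\operatorname{Spec}R_\cV\simeq X_m$, and $\gr\cV$ is
the coordinate ring of the arc space of $X_m$. In particular, the Hilbert
series of this arc space is the Andrews--Schilling--Warnaar product
$\chi_m$ of (\ref{chi}).
\end{theorem}

\noindent{\it Proof:}
The listed vectors lie in $\cN\cap F^p\cW$. The symbols of the
$\partial^jr_i/j!$ are the generators of $I$. The symbol of any
homogeneous vector of $\cN\cap F^p\cW$ lies in $\Ker f=I$. So after
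subtracting a combination of the listed vectors, we obtain a vector of
the same weight in $\cN\cap F^{p+1}\cW$. Since the filtration is finite
on each weight space, (a) follows.

The equation $e^m=v^3$ is equivalent to $v=e^{m/3}$. Thus $X_m$ is the
subscheme of $\operatorname{Spec}\C[T,W]$ defined by the $R_j$ with
$j>m$. Differentiating (\ref{Rj}) in $t$ gives
$$
jR_j=(3j-6-2m)\,TR_{j-2}+(m+3-j)\,WR_{j-3}.
$$
The last coefficient vanishes at $j=m+3$. By induction, every $R_j$ with
$j>m$ lies in $(R_{m+1},R_{m+2})=J$. Hence $X_m=\operatorname{Spec}R_\cV$.
The coordinate ring of its arc space is $P/I$, and (b) follows from
Theorem \ref{th1}. $\Box$

\end{document}
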